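\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exem}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
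\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Infinite dimensional Finsler symmetric spaces]{Infinite dimensional Finsler symmetric spaces\\ with weakly compact curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Cartan's classification to symmetric spaces modelled on Banach spaces and carrying an invariant Finsler norm, with no assumption on the sign of the curvature. The curved part of such a space is an unconditional sum of finite dimensional spaces and of classical spaces of compact operators if and only if its curvature endomorphisms are weakly compact. This is automatic when the model space does not contain $c_0$. We also classify all the Finsler symmetric spaces modelled on reflexive spaces, whether simply-connected or not.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finsler symmetric spaces}
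\'E.~Cartan proved that a simply-connected Riemannian symmetric space of finite dimension is the product of a Euclidean space and of irreducible spaces of compact or noncompact type, and he listed the irreducible ones. B.~Duchesne \cite{Du} carried this over to separable Hilbert manifolds whose curvature operator has a fixed sign. He turned the curvature tensor into the scalar product of an L$^*$-algebra and read the list of spaces from the classification of these algebras. The sign is what makes the scalar product positive, and he asked whether one can do without it \cite[Question 1]{Du}.

The spaces in his list have non-Riemannian relatives, obtained by replacing Hilbert-Schmidt operators with another normed ideal \cite{dlH,Ne}. There one has no scalar product to start from. Moreover, no list can cover all Banach symmetric spaces, since the unitary group of any unital C$^*$-algebra gives one. In this paper we determine exactly how far Cartan's list remains valid.

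A \emph{symmetric space} is a connected Banach manifold $M$ with a smooth map $(p,q)\mapsto\sigma_p(q)$ such that $\sigma_p$ is an involution having $p$ as an isolated fixed point and $\sigma_p\sigma_q\sigma_p=\sigma_{\sigma_p(q)}$. It is a \emph{Finsler symmetric space} if $TM$ carries a continuous norm which defines the topology of each tangent space and is invariant under all the $\sigma_p$. Isomorphisms preserve the symmetries and the norm. No smoothness or strict convexity of the norm is required.

Fix $o\in M$ and let $R$ be the curvature of the canonical connection. The \emph{tangent triple} of $M$ is the Banach space $\fp=T_oM$ with the Lie triple product $[x,y,z]=-R(x,y)z$. Its \emph{center} is $\fz=\{z;\ [z,\fp,\fp]=0\}$. Its \emph{derived triple} $\fp'$ is the closed span of $[\fp,\fp,\fp]$, so $\fp/\fp'$ is the largest flat quotient of $\fp$.

\begin{defi}\label{elementary}
A Lie triple system $\fq$ is \emph{elementary} if it is one of the following.
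\begin{enumerate}[(a)]
\item The tangent triple of an irreducible finite dimensional Riemannian symmetric space of compact or noncompact type.
\item The self-adjoint operators of finite rank and trace zero, with the product $[[x,y],z]$, in one of the L$^*$-algebras of Hilbert-Schmidt operators
\[\mathfrak{gl}^2(\cH;\K),\quad \mathfrak u^2(\cH_1,\cH_2;\K),\quad \mathfrak{sp}^2(\R),\quad \mathfrak o^{*\,2},\quad \mathfrak o^2(\C),\quad \mathfrak{sp}^2(\C).\]
Here $\K=\R$, $\C$ or $\mathbb H$, the underlying Hilbert space has arbitrary infinite dimension, and $\cH_1,\cH_2\neq0$. These triples are of \emph{noncompact type}.
\item The dual of a triple in (b), obtained by changing the sign of the product. These triples are of \emph{compact type}.
\end{enumerate}
The triples coming from $\mathfrak{gl}^2(\cH;\K)$ and their duals are called \emph{linear}. The trace condition is automatic for the others.
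\end{defi}

An elementary triple has a maximal abelian subspace $\fa$, with restricted roots and a Weyl group $W$. In infinite dimension we take for $\fa$ the diagonal elements. They are the finitely supported real families $(t_\lambda)$, with sum zero in the linear case. The group $W$ consists of the finitely supported permutations, together with the finitely supported sign changes outside the linear case.

\begin{defi}\label{standard}
Let $E$ be a Banach space with zero triple product and let $(\fq_i)_{i\in I}$ be elementary triples. Put $\fq=\bigoplus\fq_i$, $\fa=\bigoplus\fa_i$ and $W=\bigoplus W_i$. A norm on $E\oplus\fa$ is \emph{admissible} if it extends the norm of $E$, is $W$-invariant, and makes the roots a bounded set of linear forms. It extends uniquely to an invariant norm on $E\oplus\fq$ (Proposition~\ref{norms}). The completion is called a \emph{standard triple}, and the closures $\fp_i$ of the $\fq_i$ are its \emph{factors}.
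\end{defi}

Every standard triple is the tangent triple of a unique simply-connected Finsler symmetric space, and it determines $E$ and the $\fq_i$. It is the unconditional sum of $E$ and of its factors. An infinite dimensional factor $\fp_i$ is the closure of $\fq_i$ in a symmetrically normed ideal of compact operators. These facts are proved in Section~\ref{triples}. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a Finsler symmetric space with tangent triple $\fp$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item No operator $R(x,y)$ restricts to an isomorphism on a subspace of $\fp$ isomorphic to $c_0$.
\item Every operator $R(x,y)\colon\fp\to\fp$ is weakly compact.
\item The derived triple $\fp'$ is standard, with $E=0$.
\end{enumerate}
\end{theorem}

\subsection{Splitting of the center}
Condition (i) is automatic if $\fp$ does not contain $c_0$. In that case there is only one obstruction to splitting off the flat part, namely the trace. Call a factor \emph{nuclear} if it is linear and its norm is equivalent to the trace-class norm.

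\begin{theorem}\label{splitting}
Let $M$ be a Finsler symmetric space whose tangent triple $\fp$ contains no subspace isomorphic to $c_0$. Then $\fp'$ is standard. Each nuclear factor $\fp_i$ defines a continuous linear form $\tau_i$ on $\fp$, and
\[\fz\oplus\fp'=\bigcap_i\ker\tau_i .\]
If there is no nuclear factor, and in particular if $\fp$ is reflexive, then $\fp$ is standard with $E=\fz$.
\end{theorem}

The Hilbert case gives the classification of \cite{Du} without its assumptions on sign and separability.

\begin{coro}\label{riemannian}
The tangent triple of a Riemannian symmetric space is the Hilbertian sum of its center and of ideals, each homothetic to the Hilbert completion of an elementary triple. Its universal cover is a Riemannian product $\cH\times M_c\times M_n$, where $\cH$ is a Hilbert space, $M_c$ has nonnegative curvature operator and $M_n$ has nonpositive curvature operator.
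\end{coro}

\subsection{Spaces which are not simply-connected}
To each factor $\fp_i$ of a standard triple we attach an abelian group $Z_i$. It is trivial in noncompact type. In compact type it is given by the following table.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Factor of compact type & $Z_i$\\
\hline
finite dimensional & $\pi_1$ of the adjoint symmetric space\\
linear, not nuclear & $\Z$\\
dual to $\mathfrak u^2(\cH_1,\cH_2;\R)$ or to $\mathfrak o^2(\C)$ & $\Z/2\Z$\\
any other factor & $0$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{global}
Let $\fp$ be a standard triple and let $\widetilde M$ be the associated simply-connected space. The group $Z=E\times\bigoplus_iZ_i$, with discrete second factor, acts freely on $\widetilde M$. The Finsler symmetric spaces with tangent triple $\fp$ are exactly the quotients $\widetilde M/\Gamma$, where $\Gamma$ is a discrete subgroup of $Z$. Two quotients are isomorphic if and only if an isometric automorphism of $\fp$ carries one subgroup to the other.
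\end{theorem}

Theorems~\ref{splitting} and \ref{global} together classify all the Finsler symmetric spaces modelled on reflexive Banach spaces. In the generality of Theorem~\ref{main} we do not classify the extensions of $\fp'$ by a flat triple. Section~\ref{examples} shows that they can be complicated, and that the exclusion of $c_0$ is optimal.

\subsection{Comments}
In finite dimension, the description of invariant Finsler metrics by $W$-invariant norms is due to P.~Planche \cite{Pl}, and the description of the quotients goes back to Cartan (see \cite{Lo1}). The foundations for Banach symmetric spaces are due to K.-H.~Neeb \cite{Ne} and M.~Klotz \cite{Kl1,Kl2}. W.~Kaup \cite{Ka} classified the Hermitian symmetric Hilbert manifolds without a sign assumption. The first step of Lemma~\ref{jordan} adapts his spectral analysis of the Jordan triple generated by one element. The description of weakly compact JB$^*$-triples by L.~Bunce and C.-H.~Chu \cite{BC} is a forerunner of Theorem~\ref{main} for bounded symmetric domains.

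The socle of a Lie algebra is studied in \cite{DFGG}, and Banach-Lie algebras which are assumed to have extremal elements are studied in \cite{FL}. The main point here is to produce such elements from the curvature (Section~\ref{extremal}). They span an ideal whose completion for a canonical scalar product is an L$^*$-algebra (Section~\ref{construction}). At that stage we appeal, as in \cite{Du}, to the classification of L$^*$-algebras. The approximation argument in Section~\ref{quotients} is in the spirit of R.~Palais \cite{Pa}.

\section{Finsler triples}\label{triples}

\subsection{Definitions}
An operator $A$, or an element of a unital Banach algebra, is \emph{skew-Hermitian} if $\|e^{tA}\|\le1$ for all real $t$. It is \emph{Hermitian} if $iA$ is skew-Hermitian. Skew-Hermitian elements form a closed real subspace, by Trotter's formula. The property passes to invariant subspaces, quotient spaces and quotient algebras.

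A \emph{Finsler triple} is a real Banach space $\fp$ with a continuous Lie triple product such that all the operators $[x,y,\cdot\,]$ are skew-Hermitian. Let $\fk$ be the closed span of these operators, with the operator norm. Then
\[\fg=\fk\oplus\fp,\qquad [x,y]=[x,y,\cdot\,],\qquad [U,x]=Ux\qquad(x,y\in\fp,\ U\in\fk)\]
is a Banach-Lie algebra with center $\fz$. We denote by $\theta$ the involution equal to $1$ on $\fk$ and to $-1$ on $\fp$. We give $\fg$ the norm $\|U\|+\|x\|$ and $\fg_\C$ the norm $\|a+ib\|=\sup_t\|a\cos t+b\sin t\|$. For $U\in\fk$, the operator $\ad U$ is skew-Hermitian on $\fg_\C$ and $\|U\|\le\|\ad U\|\le2\|U\|$.

\begin{prop}\label{integration}
The tangent triple of a Finsler symmetric space is a Finsler triple. It determines the space if the latter is simply-connected. Every Finsler triple which is the direct sum of its center and of a closed ideal is the tangent triple of a simply-connected Finsler symmetric space.
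\end{prop}

\begin{proof}
The automorphisms of the underlying symmetric space form a Banach-Lie group acting smoothly \cite[Theorem 5.24]{Kl1}. In this group the elements $\exp x=\sigma_{\Exp(x/2)}\sigma_o$, for $x\in\fp$, are isometries. By the commutator formula, $\exp t[x,y]$ is a limit of products of such elements, so it is an isometry too. Its differential at $o$ is $e^{t[x,y,\cdot]}$.

An isomorphism between the tangent triples of simply-connected symmetric spaces integrates to an isomorphism of the spaces \cite[Theorem 5.20]{Kl1}. If it is isometric at $o$, it is isometric everywhere, because the symmetries generate a transitive group.

Under the last hypothesis, $\fg$ is the sum of $\fz$ and of a Banach-Lie algebra with trivial center. Hence it is the Lie algebra of a simply-connected Banach-Lie group $G$. Let $K$ be the identity component of $G^\theta$. Then $G/K$ is a simply-connected symmetric space with tangent triple $\fp$ (see \cite{Kl2,Ne}). The norm of $\fp$ is $K$-invariant and defines the Finsler structure.
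\end{proof}

\subsection{Hermitian operators}
We use four standard facts. For (H1) and (H3) see \cite{BD}, and for (H4) see \cite{Ar}.
\begin{enumerate}[(H1)]
\item (Sinclair.) A Hermitian element has real spectrum, and its norm equals its spectral radius. In particular it vanishes if it is quasinilpotent.
\item If $A$ is skew-Hermitian, Taylor's formula gives $\|Av\|^2\le4\|v\|\,\|A^2v\|$. In particular $A^nv=0$ implies $Av=0$.
\item (Kleinecke-Shirokov.) In a Banach algebra, if $[a,b]$ commutes with $a$, then $[a,b]$ is quasinilpotent.
\item Let $H\in i\fk$. For a closed interval $J$, let $\fg(J)\subseteq\fg_\C$ be the spectral subspace of the isometric group $e^{it\ad H}$. It is closed and $\theta$-invariant, its complex conjugate is $\fg(-J)$, and $[\fg(J),\fg(J')]\subseteq\fg(J+J')$. It depends only on the intersection of $J$ with the spectrum of $\ad H$. It is zero if this intersection is empty, and nonzero if the interior of $J$ meets the spectrum. It contains no nonzero element of $\ker\ad H$ if $0\notin J$. Finally $\fg_\C=\fg(J)+\fg(J')$ if the interiors of $J$ and $J'$ cover the spectrum.
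\end{enumerate}
From (H1) and (H3) we get, for $a,b\in\fg_\C$,
\begin{equation}\label{KS}
[a,b]\in\fk\cup i\fk\quad\text{and}\quad[[a,b],a]=0\quad\Longrightarrow\quad[a,b]=0 .
\end{equation}

\subsection{Standard triples}
We keep the notation of Definition~\ref{standard}. A finite dimensional $\fq_i$ is its own \emph{block}. Otherwise a block of $\fq_i$ is the subtriple of the operators supported in a finite dimensional subspace which is invariant under the structures defining $\fq_i$, and large enough to give an irreducible triple of the same family. A block of $\fq$ is a finite sum of blocks of distinct $\fq_i$. Every finite subset of $\fq$ lies in a block.

For a block $\ff$, let $K_\ff$ be the compact group generated by $\exp[\ff,\ff]$, and let $K_0$ be the union of these groups. A norm on $E\oplus\fq$ is \emph{invariant} if it is $K_0$-invariant. By the spectral theorem and the singular value decomposition for matrices, every $K_0$-orbit in $\fq$ meets $\fa$ in exactly one $W$-orbit. Moreover, every block is $K_0$-conjugate to one in which $\fa$ cuts out a maximal abelian subspace.

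We write $x^\ff$ for the average of $x$ under $K_\ff$. This is a contraction for every invariant norm, and it vanishes on $\ff$.

\begin{prop}\label{norms}
Restriction to $E\oplus\fa$ is a bijection from the invariant norms on $E\oplus\fq$ which extend the norm of $E$ and make the triple product continuous, onto the admissible norms. Standard triples are Finsler triples.
\end{prop}

\begin{proof}
A $W$-invariant norm on $E\oplus\fa$ extends uniquely to a $K_0$-invariant function on $E\oplus\fq$. To prove the triangle inequality for $x$ and $y$, we may work in a block and assume $x+y\in E\oplus\fa$. Let $P$ be the orthogonal projection of the block onto its intersection with $\fa$, extended by the identity on $E$. Kostant's convexity theorem \cite{Ko} says that $Px$ lies in the convex hull of the Weyl orbit corresponding to $x$. Hence $\|x+y\|\le\|Px\|+\|Py\|\le\|x\|+\|y\|$.

Let $\rho$ be the invariant function on $\fq$ equal to $\sup_\alpha|\alpha|$ on $\fa$, where $\alpha$ runs over the roots. In the Lie algebra of a block containing $x$ and $y$, the operator $\ad x$ has Euclidean norm at most $\rho(x)$. So $[x,y,\cdot\,]$ has spectral radius at most $2\rho(x)\rho(y)$ on the block, and (H1) gives
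\[\|[x,y,z]\|\le2\rho(x)\rho(y)\|z\|\qquad(x,y,z\in\fq).\]
The projection onto $E$ is a contraction, by averaging. Hence the product is continuous if the roots are bounded. The converse holds because $\alpha(a)^2$ is, up to sign, an eigenvalue of $z\mapsto[z,a,a]$. The last assertion follows by density.
\end{proof}

For a symmetric gauge function $\Phi$, let $\fS_\Phi$ be the ideal of compact operators whose singular values have finite $\Phi$-norm. Let $\fS^0_\Phi$ be the closure in it of the operators of finite rank \cite[Chapter III]{GK}.

\begin{prop}\label{properties}
Let $\fp$ be a standard triple.
\begin{enumerate}[(a)]
\item We have $\fz=E$, $\fp'=\overline\fq$ and $\fp=E\oplus\fp'$. The factors form an unconditional decomposition of $\fp'$. No nonzero vector of $\fp'$ is killed by $[\fq,\fq]$.
\item For $a,b\in\fq_i$, the operators $z\mapsto[z,a,b]$ and $z\mapsto[a,b,z]$ are weakly compact. The $\fq_i$ are ideals of $\fp$ and are determined by $\fp$.
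\item If $\fq_i$ is infinite dimensional, its norm is equivalent to that of some $\fS_\Phi$. Let $\widehat\fp_i$ be the set of operators in $\fS_\Phi^0$ which satisfy the linear conditions defining $\fq_i$, except the one on the trace. Then $\fp_i=\widehat\fp_i$, unless $\fp_i$ is nuclear, in which case $\fp_i$ is the kernel of the trace in $\widehat\fp_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $E\oplus\fq$, averaging over a large block of $\bigoplus_{i\in A}\fq_i$ deletes the components in a finite set $A$ and preserves the others. So deleting components is a contraction. By density, $x^\ff\to0$ for $x\in\overline\fq$ as $\ff$ increases. All the assertions follow.

(b) On the elements of $\fq_i$ of rank at most $n$, the norm is equivalent to the Hilbert-Schmidt norm, since these elements are conjugate into a fixed finite dimensional subspace of $\fa_i$. They therefore form a complete set. For $a\in\fq_i$, the set $[a,E\oplus\fq,E\oplus\fq]$ consists of elements of $\fq_i$ of bounded rank. Hence $\fq_i$ is an ideal of $\fp$, and the two operators have their range in a subspace isomorphic to a Hilbert space. Each $\fq_i$ is simple, being a directed union of simple triples. If $(\fq'_j)$ is another such family, density gives for each $i$ an index $j$ with $0\ne[\fq_i,\fq_i,\fq'_j]\subseteq\fq_i\cap\fq'_j$. So $\fq_i=\fq_j'$.

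(c) If $\fa_i$ is finite dimensional, take the Hilbert-Schmidt norm. Otherwise, outside the linear case, take for $\Phi$ the norm of $\fa_i$. The singular values of $(t_\lambda)$ are the $|t_\lambda|$, each repeated a bounded number of times.

In the linear case put $\Phi(t)=\|(t,-t)\|$, the two copies having disjoint supports. This is a symmetric gauge function. If $t$ has sum zero, then $\|t\|\le\Phi(t)\le2\|t\|$, the first inequality coming from averaging over the permutations of the second support. The trace is $\Phi$-continuous on self-adjoint operators of finite rank if and only if $\Phi$ is equivalent to the $\ell^1$-norm. When it is discontinuous, its kernel is dense.
\end{proof}

\section{Extremal elements}\label{extremal}

In this section and the next one, $\fp$ is a Finsler triple satisfying condition (i) of Theorem~\ref{main}. An element of $\fg_\C$ is \emph{homogeneous} if it lies in $\fk_\C$ or in $\fp_\C$. If $b$ is homogeneous, then $[b,\bar b]\in i\fk$. An element $e\neq0$ is \emph{extremal} if $[e,[e,\fg_\C]]=\C e$.

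\subsection{Two preliminary lemmas}
Say that a sequence $(v_n)$ is \emph{weakly summable} if the finite sums $\sum\pm v_n$ are bounded. By the Bessaga-Pe\l czy\'nski theorem \cite{BP}, an operator is an isomorphism on no copy of $c_0$ if and only if it maps every weakly summable sequence to a sequence tending to $0$. Such operators form a closed subspace. So every $U\in\fk$ has this property on $\fp$.

\begin{lemm}\label{summable}
For $U\in\fk$, the operator $\ad U$ maps weakly summable sequences of $\fg_\C$ to sequences tending to $0$.
\end{lemm}

\begin{proof}
It suffices to consider a weakly summable sequence $(V_n)$ in $\fk$. The sequence $W_n=[U,V_n]$ is weakly summable. So is the sequence of products $V_nW_n$, because $\sum\varepsilon_nV_nW_n$ is the average of $(\sum\varepsilon_n\eta_nV_n)(\sum\eta_nW_n)$ over the signs $\eta_n$. Hence, for $x\in\fp$,
\[W_n^2x=U(V_nW_nx)-V_nU(W_nx)\longrightarrow0 .\]
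By (H2), $W_nx\to0$. Consequently $[W_n,[x,y]]=[W_nx,y]+[x,W_ny]\to0$ for all $x,y\in\fp$, and $[U,W_n]\to0$ by density. Applying (H2) to $\ad U$ gives $W_n\to0$.
\end{proof}

\begin{lemm}\label{sandwich}
A homogeneous element $c$ with $(\ad c)^2=0$ is central.
\end{lemm}

\begin{proof}
We have $[c,\bar c]=0$ by \eqref{KS}. So $C=\ad c$ and $\bar C=\ad\bar c$ are commuting nilpotent operators. If $c\in\fk_\C$, its real and imaginary parts vanish by (H1).

Let $c\in\fp_\C$. Take $y\in\fp$ and put $x=c+\bar c$, $X=\ad x$, $Y=\ad y$ and $U=[x,y]$. The identity $\ad[c,[c,y]]=0$ gives $CYC=0$, and likewise $\bar CY\bar C=0$. Since $X^2=2C\bar C$, $X^3=0$ and $Ux=-X^2y$, we obtain
\[U^2x=-XYX^2y=-2(CYC\bar C+\bar CY\bar CC)y=0 .\]
Thus $Ux=0$ by (H2), and $U=0$ by \eqref{KS}. So $c+\bar c$ is central. The same argument applies to $ic$.
\end{proof}

\subsection{Existence of extremal elements}
We use the basic theory of Jordan triple systems, namely the power formula and the Peirce decomposition \cite{Lo2}. We also use the following standard fact. If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple in $\fg_\C$ with $(\ad e)^3=0$, then $\fg_\C$ is the sum of the eigenspaces $\fg_{-2},\dots,\fg_2$ of $\ad h$, and $\fg_2=(\ad e)^2\fg_\C$.

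\begin{lemm}\label{jordan}
Let $b$ be homogeneous, with $(\ad b)^3=0$ and $[b,\bar b]\ne0$. Then the closure $I_0$ of $(\ad b)^2\fg_\C$ contains an extremal element.
\end{lemm}

\begin{proof}
Write $X=\ad b$, and $Y=\ad y$ for $y\in\fg_\C$. From $\ad(X^3y)=0$ we get $X^2YX=XYX^2$. This gives the classical identities (see \cite{Be})
\[X\ad(X^2y)=-X^2YX,\qquad(\ad X^2y)^2=X^2Y^2X^2 .\]
Moreover $6[X^2y,X^2z]=X^4[y,z]=0$. Hence $I=\C b+I_0$ satisfies $[I,I]=0$ and $[I,[I,\fg_\C]]\subseteq I_0$. By Jacobi's identity, $I$ is then a Jordan triple system for
\[\{u,v,w\}=[[u,\bar v],w].\]

\emph{Step 1: a tripotent.} Let $h=[b,\bar b]$. Let $B\subseteq I$ be the closed span of the vectors $b_n=(\ad h)^nb$, $n\geq0$, and let $T$ be the restriction of $\ad h$ to $B$. The power formula reads $\{b_j,b_k,b_l\}=b_{j+k+l+1}$. So the element $[b_n,\bar b]+[b,\bar b_n]$ of $i\fk$ acts on $B$ as $2T^{n+1}$. Therefore every real polynomial in $T$ is Hermitian. By (H1), $T$ has an isometric functional calculus $\varphi\mapsto\varphi(T)$ for real continuous functions on its spectrum $\Sigma\subset\R$.

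For $v=\varphi(T)b$, the element $[v,\bar v]$ acts on $B$ as $T\varphi(T)^2$. Hence there is a constant $C$ such that
\begin{equation}\label{lower}
\sup_{t\in\Sigma}|t\varphi(t)^2|\le C\|\varphi(T)b\|^2 .
\end{equation}
Suppose that $\Sigma$ has a nonzero accumulation point. Choose disjointly supported functions $0\le\varphi_n\le1$ taking the value $1$ at points $t_n\in\Sigma$ with $|t_n|\ge\delta>0$. The sequence $\varphi_n(T)b$ is weakly summable, whereas $\|T\varphi_n(T)b\|^2\ge\delta^3/C$ by \eqref{lower}. This contradicts Lemma~\ref{summable}.

By \eqref{KS} we have $T\neq0$. So $\Sigma$ has an isolated point $\lambda\ne0$, whose sign we denote by $\varepsilon$. The vector $e=\sqrt{2/|\lambda|}\,\mathbf 1_{\{\lambda\}}(T)b$ is homogeneous, is nonzero by \eqref{lower}, and satisfies $\{e,e,e\}=2\varepsilon e$. It lies in $TB\subseteq I_0$.

\emph{Step 2: a minimal tripotent.} Put $f=\varepsilon\bar e$. Then $(e,[e,f],f)$ is an $\mathfrak{sl}_2$-triple and $(\ad e)^3=0$. The space $J=\fg_2$ is contained in $I_0$, and $\fg_{-2}$ is its complex conjugate. By the Peirce decomposition, $J$ is a Jordan algebra with unit $e$ and antilinear involution $\dagger$, where
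\[uv=\tfrac\varepsilon2\{u,e,v\},\qquad u^\dagger=\tfrac\varepsilon2\{e,u,e\},\qquad\tfrac\varepsilon2\{u,v,u\}=Q_u(v^\dagger),\]
and $Q_uw=2u(uw)-u^2w$. For $u\in J$ the operator $(\ad u)^2$ kills $\fg_j$ when $j>-2$. Hence
\begin{equation}\label{quadratic}
(\ad u)^2\fg_\C=Q_uJ .
\end{equation}
The algebra $J$ is $\Z/2$-graded: $J=J^+\oplus J^-$, where $J^+$ lies in the same eigenspace of $\theta$ as $e$ and $J^-$ in the other one.

For $u\in J$ we have $(\ad e)(\ad f)^2u=2[f,u]$, which means that $[e,\overline{u^\dagger}]=[u,\bar e]$. If $u=u^\dagger\in J^+$, it follows that $[u,\bar e]\in i\fk$. So multiplication by $u$ is Hermitian.

Let $A$ be a maximal associative subalgebra of the real Jordan algebra $\{u\in J^+;\ u^\dagger=u\}$. It is closed and contains $e$. By (H1), the elements of $A$ have real spectrum in the commutative Banach algebra $A+iA$, and their spectral radius is equivalent to their norm. By Gelfand theory and the Stone-Weierstrass theorem, $A$ is isomorphic to $C(\Omega,\R)$ for a compact space $\Omega$. Since $\ad[e,f]=2$ on $J$, Lemma~\ref{summable} shows that $A$ does not contain $c_0$. Thus $\Omega$ is finite.

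Let $e'$ be a primitive idempotent of $A$. A self-adjoint element $u$ of $Q_{e'}J^+$ has zero product with the other primitive idempotents, and so do its powers. Hence $A$ and $u$ generate an associative algebra, and $u\in\R e'$ by maximality. Replacing $e$ by $e'$, which replaces $J$ by $Q_{e'}J$, we may assume that $J^+=\C e$.

\emph{Step 3: an extremal element.} If $J^-=0$, then $e$ is extremal. Otherwise $J$ is the Jordan algebra of a symmetric bilinear form on $J^-$. If this form were zero, a nonzero $v\in J^-$ would satisfy $Q_v=0$. It would then be central by \eqref{quadratic} and Lemma~\ref{sandwich}, which is impossible in $\fg_2$. So there is $v\in J^-$ with $v^2=e$. The idempotent $p=(e+v)/2$ satisfies $Q_pJ=\C p$, and it is extremal by \eqref{quadratic}.
\end{proof}

\begin{prop}\label{top}
Let $0\neq H\in i\fk$, let $r=\|\ad H\|$ and let $0<\eta<r/3$. Then $\fg([r-2\eta,r])$ contains an extremal element.
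\end{prop}

\begin{proof}
The spectrum of $\ad H$ is symmetric. By (H1) it lies in $[-r,r]$ and contains $r$. Put $B_\eta=\fg([r-\eta,r])$. For $b\in B_\eta$, (H4) gives $(\ad b)^2\fg_\C\subseteq B_{2\eta}$ and $(\ad b)^3=0$. By Lemma~\ref{jordan}, it suffices to find a homogeneous $b\in B_\eta$ with $[b,\bar b]\neq0$.

Suppose there is none. The real and imaginary parts of an element of $B_\eta\cap\fk_\C$ are then ad-nilpotent, hence zero. So $B_\eta\subseteq\fp_\C$, and $[B_\eta,\bar B_\eta]=0$ by polarization. Take $0\neq c\in B_{\eta/4}$ and write
\[\fg_\C=\bar B_\eta+\fg([-r+3\eta/4,r]).\]
The operator $\ad c$ kills the first summand. Its square maps the second one into $\fg([r+\eta/4,3r])=0$. By Lemma~\ref{sandwich}, $c$ is central. This is impossible because $0\notin[r-\eta/4,r]$.
\end{proof}

\section{Construction of an L$^*$-algebra}\label{construction}

\subsection{The socle}
Let $S$ be the linear span of the extremal elements of $\fg_\C$, and put $\fs=S\cap\fg$. The space $S$ is invariant under complex conjugation and under all automorphisms of $\fg_\C$.

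An extremal element $e$ satisfies $(\ad e)^3=0$ and $e\in(\ad e)^2\fg_\C$. By Morozov's lemma (see \cite[Lemma 2.1]{Be}) it belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$. Here $\fg_2=\C e$, and $f$ is extremal because it is conjugate to $-e$.

Let $\mathcal F$ be the family of the subalgebras which are generated by finitely many such triples and are stable under $\theta$ and conjugation. A Lie algebra generated by finitely many extremal elements is finite dimensional \cite[Theorem 4.1]{CSUW}. So the members of $\mathcal F$ are finite dimensional.

\begin{lemm}\label{socle}
The space $S$ is an ideal of $\fg_\C$, and its centralizer in $\fg$ is $\fz$. It is the directed union of the algebras $F\in\mathcal F$, and these are semisimple.
\end{lemm}

\begin{proof}
Let $e$ be extremal and $y\in\fg_j$. If $j=0$, then $[y,e]\in\C e$. If $j\ne0$, then $t\mapsto e^{t\ad y}e$ is a polynomial with values in $S$, so $[y,e]\in S$. Thus $S$ is an ideal and is the union of $\mathcal F$. It follows that $\fg_\C$ is a union of finite dimensional $F$-modules for each $F\in\mathcal F$.

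The centralizer of $S$ in $\fg$ is a $\theta$-invariant ideal. It meets $\fk$ trivially by Proposition~\ref{top}. Hence it lies in $\fp$ and commutes with $\fp$, so it equals $\fz$.

Let $F\in\mathcal F$. It is perfect, so $\rad F=[F,\rad F]$, and the elements of $\rad F$ act nilpotently on every finite dimensional $F$-module. By (H2), $\rad F\cap\fk=0$. Therefore $\rad F\subseteq\fp_\C$.

Let $x\in\rad F\cap\fp$ and $F\subseteq F'\in\mathcal F$. The algebra $F'\cap\fk$ generates a group of isometries of the finite dimensional space $F'\cap\fp$, so it preserves a scalar product there. The form $\langle[u,v,w],z\rangle$ then has the symmetries of a Riemann tensor, so $(\ad x)^2$ is symmetric on $F'\cap\fp$. Being nilpotent, it vanishes there. By \eqref{KS}, $[x,F'\cap\fp]=0$. This shows that $\rad F$ is contained in
\[N=\{x\in S\cap\fp_\C;\ [x,S\cap\fp_\C]=0\},\]
which is an abelian ideal of $S$.

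A solvable ideal of $S$ meets each $F$ inside $\rad F$. So $N$ is the largest solvable ideal of $S$, and it is invariant under $e^{t\ad y}$ for $y\in\fp$. Differentiating gives $[y,N]\subseteq\fp_\C\cap\fk_\C=0$. Thus $N$ is central and $\rad F=[F,\rad F]=0$.
\end{proof}

Let $F\in\mathcal F$. A semisimple algebra has no nonzero element with $(\ad c)^2=0$, so each extremal element of $F$ lies in a single simple ideal of $F$. It is a long root vector of this ideal \cite[Proposition 3.3]{CSUW}. Each simple ideal contains one of the generators of $F$ and is spanned by its conjugates, which are extremal in $\fg_\C$.

Give each simple ideal the invariant form for which long roots have squared length $2$. The resulting form $\kappa$ on $F$ is characterized by
\begin{equation}\label{form}
[e,[e,y]]=-2\kappa(e,y)\,e\qquad(e\text{ extremal}).
\end{equation}
These forms are therefore compatible, and they define an invariant form $\kappa$ on $S$. By \eqref{form}, it is preserved by all automorphisms of $\fg_\C$, and $\kappa(s,\cdot)$ is continuous for the norm of $\fg_\C$ for every $s\in S$.

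If $F\subseteq F'$, each simple ideal of $F$ lies in a single simple ideal of $F'$, because this is true of one of its extremal elements. So $S$ is a direct sum of simple ideals. Grouping them into orbits under $\theta$ and conjugation gives
\[\fs=\bigoplus_{i\in I}\fs_i,\]
where each $\fs_i$ is a directed union of finite dimensional semisimple algebras with no nontrivial $\theta$-invariant ideal. Being a perfect ideal of an ideal, $\fs_i$ is an ideal of $\fg$. It is not contained in $\fk$, since $\fk$ acts faithfully on $\fp$.

The large members of this union are thus irreducible orthogonal symmetric Lie algebras. Such an algebra is either compact, or noncompact with $\theta$ as a Cartan involution \cite[Chapters V and VIII]{He}. Since a semisimple subalgebra of a compact algebra is compact, the type is eventually constant. We call it the type of $\fs_i$. We also record that $\fq_i=\fs_i\cap\fp$ satisfies
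\begin{equation}\label{generation}
\fs_i=[\fq_i,\fq_i]\oplus\fq_i,\qquad[\fq_i,\fq_i,\fq_i]=\fq_i .
\end{equation}
Put $\fq=\bigoplus\fq_i=\fs\cap\fp$.

\subsection{The Hilbert completion}
On $\fs_i$, put $u^*=-u$ in compact type and $u^*=-\theta u$ in noncompact type. Then $\langle u,v\rangle=\kappa(u,v^*)$ is a scalar product on $\fs$. We denote its norm by $|\cdot|$, and we extend $*$ antilinearly to $S$. The adjoint of $\ad u$ is $\ad u^*$. If $u^*=\pm u$, the eigenvalues of $\ad u$ are values of roots, so they have modulus at most $\sqrt2\,|u|$. Hence
\[|[u,v]|\le2|u|\,|v|\qquad(u,v\in\fs).\]
The completion $L$ of $\fs$ is therefore a real L$^*$-algebra, that is, a Lie algebra and a Hilbert space with an involution satisfying $\langle[u,v],w\rangle=\langle v,[u^*,w]\rangle$. It is the Hilbertian sum of the completions $L_i$ of the $\fs_i$.

\begin{lemm}\label{samenorm}
For $U\in\fk$, the restriction of $\ad U$ to $\fs$ extends to a bounded operator on $L$, whose norm equals the norm of $\ad U$ on $\fg_\C$.
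\end{lemm}

\begin{proof}
The automorphisms $e^{t\ad U}$ preserve $\fs$ and $\kappa$, commute with $\theta$, and respect types. So they define a unitary group on $L_\C$. For $s,s'\in S$, the function $t\mapsto\langle e^{t\ad U}s,s'\rangle$ is also a coefficient of the isometric group on $\fg_\C$, because $\langle\cdot,s'\rangle$ is continuous for the Banach norm. Hence the unitary group is strongly continuous, and the spectral measure of $s$ is supported in $J$ whenever $s\in\fg(J)$, for $H=-iU$. Its generator thus has norm at most $r=\|\ad U\|$, and it agrees with $\ad U$ on $S$. By Proposition~\ref{top}, its norm is at least $r-2\eta$ for all small $\eta$.
\end{proof}

\begin{lemm}\label{ideal}
The algebra $\fs$ is an ideal of $L$.
\end{lemm}

\begin{proof}
Lemma~\ref{samenorm} gives $\|V\|\le2|V|$ for $V\in\fs\cap\fk$. Let $x\in\fq$. For $s=V+y\in\fs$ we get
\[\|[x,s]\|\le2|V|\,\|x\|+4|x|\,|y|.\]
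So if $s_n\in\fs$ converges to $\ell$ in $L$, then $[x,s_n]$ converges in $\fg$ to some $w$. For $x'\in\fs$, the sequence $[x',[x,s_n]]$ converges to $[x',w]\in\fs$ in $\fg$ and to $[x',[x,\ell]]$ in $L$. The two limits have the same scalar products with $\fs$, so they coincide. Thus $[\fs,[\fq,L]]\subseteq\fs$. Jacobi's identity and \eqref{generation} now give first $[\fs\cap\fk,L]\subseteq\fs$ and then $[\fq,L]\subseteq\fs$.
\end{proof}

We now use the classification of real L$^*$-algebras. \emph{Up to scaling, an infinite dimensional noncompact real L$^*$-algebra with no nontrivial closed ideal is $*$-isomorphic to one of the algebras in Definition~\ref{elementary}(b).} The separable case is due to Schue, Balachandran, de la Harpe and Unsain (see \cite{Un} and \cite[Section 2]{Du}). For arbitrary dimension see \cite{CGM,CMR}.

\begin{prop}\label{models}
Each $\fq_i$ is elementary. The closure $\fk_1$ of $\fs\cap\fk$ in $\fk$ is isomorphic, as a Banach space, to a closed space of compact operators on a real Hilbert space.
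\end{prop}

\begin{proof}
The first assertion is clear if $\fs_i$ is finite dimensional. Otherwise, after passing to the dual algebra $[\fq_i,\fq_i]\oplus\sqrt{-1}\,\fq_i$ if necessary, we may assume that $\fs_i$ is of noncompact type.

A nonzero closed ideal $I$ of $L_i$ is $*$-invariant, as in every L$^*$-algebra with trivial center. By Lemma~\ref{ideal}, $0\ne[\fs_i,I]\subseteq\fs_i\cap I$. This intersection is a $\theta$-invariant ideal of $\fs_i$, so it is $\fs_i$, and $I=L_i$. Hence $L_i$ is one of the classical algebras.

The derived algebra $L_i^0$ of its elements of finite rank is a dense simple ideal. Again $0\neq[\fs_i,L_i^0]\subseteq\fs_i\cap L_i^0$, and this intersection is a $\theta$-invariant ideal of both algebras. So $\fs_i=L_i^0$, and $\fq_i$ is elementary.

Represent $\fs_i\cap\fk$ on $\fs_i$ if the latter is finite dimensional, and on the defining Hilbert space otherwise. In the second case an element $V$ acts as a skew-adjoint operator of finite rank. The modulus of each of its eigenvalues is the modulus of an eigenvalue of $\ad V$, as one sees by pairing an eigenvector with a vector of the infinite dimensional kernel. Thus $\|V\|_{\rm op}\le\|\ad V\|_{L_i}\le2\|V\|_{\rm op}$. By Lemma~\ref{samenorm}, the Hilbertian sum of these representations is the required embedding.
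\end{proof}

\section{Classification}

\subsection{Weakly compact curvature}
We need one more fact about Banach spaces. A closed subspace $Y$ of the compact operators on a Hilbert space is an M-ideal in its bidual. By a theorem of Godefroy and Saab, it therefore has Pe\l czy\'nski's property (V): \emph{every operator defined on $Y$ which is an isomorphism on no copy of $c_0$ is weakly compact} \cite[Sections III.1 and III.3]{HWW}.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the equivalence for an arbitrary Finsler triple. Since $c_0$ is not reflexive, (ii) implies (i).

\emph{(i) implies (iii).} By Propositions~\ref{models} and \ref{norms}, $\overline\fq$ is standard. It lies in $\fp'$ by \eqref{generation}. It remains to prove that $U\fp\subseteq\overline\fq$ for all $U\in\fk$.

For $F\in\mathcal F$, complete reducibility gives $\fg_\C=\fg_\C^F\oplus[F,\fg_\C]$, where $\fg_\C^F$ is the centralizer of $F$. Let $U^F$ be the component of $U$ in $\fg_\C^F$. The decomposition is compatible with $\theta$ and conjugation, so $U^F\in\fk$ and $U-U^F\in\fs\cap\fk$. Moreover, $U^F$ is the average of $U$ under the compact group with Lie algebra $\{u\in F;\ u^*=-u\}$. This group acts unitarily on $L_\C$, so Lemma~\ref{samenorm} gives $\|\ad U^F\|\le\|\ad U\|$. Hence the net $(U-U^F)_{F\in\mathcal F}$ is bounded in $\fk_1$.

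Fix $x\in\fp$. By (i), the operator $V\mapsto UVx$ from $\fk_1$ to $\overline\fq$ is an isomorphism on no copy of $c_0$. It is weakly compact, by Proposition~\ref{models} and property (V). So the net $U(U-U^F)x$ has a weak cluster point $s\in\overline\fq$. Then $z=U^2x-s$ is a weak cluster point of $[U,[U^F,x]]$.

Let $w\in\fs$. By Jacobi's identity, $[U,[U^F,x]]$ commutes with $w$ as soon as $F$ contains $w$, $[w,U]$, $[w,x]$ and $[[w,U],x]$. Hence $z$ centralizes $\fs$, and $z\in\fz$ by Lemma~\ref{socle}. It follows that $U^3x=Us\in\overline\fq$. The skew-Hermitian operator induced by $U$ on $\fp/\overline\fq$ is thus nilpotent, and so it is zero.

\emph{(iii) implies (ii).} Let $\mathcal C$ be the quotient of the algebra of bounded operators on $\fg_\C$ by the weakly compact ones. Let $\mathfrak n$ be the kernel of the map $\fg\to\mathcal C$ induced by $\ad$. It is a closed ideal of $\fg$.

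Take $a,b\in\fq_i$ and put $U=[a,b]$. Since $U\fp\subseteq\fp'$, Proposition~\ref{properties}(b) shows that $U^2$ is weakly compact on $\fp$. For $c_1,c_2,c_3\in\fq_i$ and $V\in\fk$ we have
\[V[c_1,c_2,c_3]=[Vc_1,c_2,c_3]+[c_1,Vc_2,c_3]+[c_1,c_2,Vc_3],\]
with $Vc_j\in\fp'$. As $\fq_i=[\fq_i,\fq_i,\fq_i]$, the same proposition shows that $V\mapsto Va$ and $V\mapsto Vb$ are weakly compact on $\fk$. So is $V\mapsto[V,U]=[Va,b]+[a,Vb]$.

Thus the image of $U$ in $\mathcal C$ is skew-Hermitian with square zero, and $U\in\mathfrak n$ by (H1). Consequently $\mathfrak n$ contains each $\fq_i$, hence $\fp'$. Now let $x,y\in\fp$. Since $[[x,y],x]\in\mathfrak n$, the image of $[x,y]$ in $\mathcal C$ is quasinilpotent by (H3). It vanishes by (H1), which proves (ii).
\end{proof}

\subsection{Spaces which do not contain $c_0$}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Condition (i) holds, so $\fp'=\overline\fq$ is standard, and the $\fq_i$ are ideals of $\fp$. For a block $\ff$, the space $\fg_\C$ is a union of finite dimensional modules over the semisimple algebra $[\ff,\ff]\oplus\ff$. Hence the average $x^\ff$ is defined for every $x\in\fp$.

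Fix $x\in\fp$ and $i\in I$. As $\ff$ runs over the blocks of $\fq_i$, the vectors $x-x^\ff$ lie in $\fq_i$ and have norm at most $2\|x\|$. For a given $V\in[\fq_i,\fq_i]$, they eventually satisfy $V(x-x^\ff)=Vx$. If $\fq_i$ is finite dimensional, put $y_i=x-x^{\fq_i}$.

Otherwise let $\Phi$ be as in Proposition~\ref{properties}(c). The completion of the finitely supported sequences for $\Phi$ embeds in $\fp_i$, so it does not contain $c_0$. Its unit vector basis is therefore boundedly complete. It follows that $\fS_\Phi=\fS^0_\Phi$, and that the unit ball of this ideal is compact for the weak operator topology \cite[Chapter III]{GK}. Let $y_i\in\widehat\fp_i$ be a cluster point of $x-x^\ff$ for that topology. In both cases,
\begin{equation}\label{component}
Vx=[V,y_i]\qquad(V\in[\fq_i,\fq_i]).
\end{equation}

If $\fp_i$ is nuclear, \eqref{component} determines $y_i$, since the only compact operator commuting with $[\fq_i,\fq_i]$ is $0$. So $\tau_i(x)=\operatorname{trace}y_i$ defines a continuous linear form on $\fp$. It vanishes on $\fz$ and on $\fp'$.

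Conversely, assume that all the $\tau_i(x)$ vanish. Then $y_i\in\fp_i$ for all $i$. Let $A\subseteq I$ be finite. By \eqref{component}, the averages of $x$ over the blocks of $\bigoplus_{i\in A}\fq_i$ converge to $x-\sum_Ay_i$. Hence $\|\sum_Ay_i\|\le2\|x\|$. Since $\fp$ does not contain $c_0$, the family $(y_i)$ is summable \cite{BP}.

The vector $z=x-\sum y_i$ is killed by $[\fq,\fq]$, which is an ideal of $\fk$. For $U\in\fk$, the vector $Uz\in\fp'$ is therefore killed by $[\fq,\fq]$ too, and it vanishes by Proposition~\ref{properties}(a). In particular $[[z,y],z]=0$ for all $y\in\fp$, and $z\in\fz$ by \eqref{KS}. The same proposition gives $\fz\cap\fp'=0$.

If there is no nuclear factor, then $\fp=\fz\oplus\fp'$ is standard by Proposition~\ref{norms}. Finally, a nuclear factor contains $\ell^1$, so it cannot occur in a reflexive space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{riemannian}]
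A Riemannian symmetric space in the sense of \cite{Du} is a Finsler symmetric space. Indeed its symmetries are determined by their differentials, and they depend smoothly on the point, as one sees by following broken geodesics. So its tangent triple is standard, by Theorem~\ref{splitting}.

The averaging operators are now orthogonal projections, so $\fz$ and the $\fp_i$ are mutually orthogonal. Each block of $\fq_i$ is irreducible under its isotropy group. Hence the scalar product on $\fq_i$ is a positive multiple of $\langle\,,\rangle$.

On a block, the curvature operator is nonnegative in compact type and nonpositive in noncompact type. These inequalities pass to orthogonal sums and to closures. Proposition~\ref{integration} then gives the product decomposition.
\end{proof}

\section{Quotients}\label{quotients}

Let $\fp=E\oplus\fp'$ be standard. Write $\fg=E\oplus\fg'$ and $\widetilde M=G/K$, where $G=E\times G'$ is simply-connected and $K\subseteq G'$ is connected. Let $N$ be the normalizer of $K$ in $G'$.

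\begin{lemm}\label{normalizer}
The group $N$ consists of the elements $g\in G'$ such that $\Ad g$ commutes with $\theta$. The quotient $N/K$ is discrete.
\end{lemm}

\begin{proof}
If $\Ad g$ commutes with $\theta$, it preserves $\fk$, so $g\in N$. Conversely, Theorem~\ref{main} shows that Section~\ref{construction} applies to $\fp'$. For $g\in N$, the automorphism $\Ad g$ preserves $\fk$, $\fs$ and $\kappa$. So it preserves the $\kappa$-orthogonal of $\fs\cap\fk$ in $\fs$, which is $\fq$, and also its closure $\fp'$. Finally, for $x\in\fp'$ we have $\exp x\in N$ if and only if $e^{2\ad x}=1$. For small $x$ this forces $x=0$.
\end{proof}

Thus $M_0=G'/N$ is a symmetric space with fundamental group $N/K$. In $M_0$ we have
\begin{equation}\label{sameexp}
\Exp x=\Exp y\iff e^{2\ad x}=e^{2\ad y}\qquad(x,y\in\fp').
\end{equation}

Let $\widehat\fq_i$ be the set of all elements of finite rank in $\fp_i$, and put $\widehat\fq=\bigoplus\widehat\fq_i$. By Proposition~\ref{properties}(c), $\widehat\fq_i$ differs from $\fq_i$ only for linear factors which are not nuclear, where the trace condition disappears. Blocks of $\widehat\fq$ are defined as before. For such a block $\ff$, the set $M_\ff=\Exp\ff$ is an immersed finite dimensional symmetric subspace of $M_0$, and it admits an invariant Riemannian metric.

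\begin{lemm}\label{pi1}
The natural map $\varinjlim\pi_1(M_\ff)\to\pi_1(M_0)$ is an isomorphism, and these groups are isomorphic to $\bigoplus_iZ_i$.
\end{lemm}

\begin{proof}
Realize an infinite dimensional factor of compact type as $\sqrt{-1}$ times its dual, acting on the complexified Hilbert space. For $x,y$ in an infinite dimensional factor $\fp_i$, we claim that
\begin{equation}\label{operators}
e^{2\ad x}=e^{2\ad y}\iff e^{2x}=e^{2y}.
\end{equation}
Indeed, the first equality means that the compact operator $e^{-2y}e^{2x}-1$ commutes with $\fs_i$. The algebra $\fs_i$ is closed under adjoints and has no nonzero finite dimensional invariant subspace, so this operator vanishes.

Let $M_\infty=\bigcup M_\ff=\Exp\widehat\fq$. It is the orbit of the base point under the dense subgroup $G_\infty$ of $G'$ generated by $\exp\widehat\fq$. For a small ball $B\subseteq\fp'$, on which $\Exp$ is a chart, we have
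\begin{equation}\label{chart}
M_\infty\cap\Exp B=\Exp(B\cap\widehat\fq).
\end{equation}
To see this, let $v\in B$ and $x\in\widehat\fq$ satisfy $\Exp v=\Exp x$. The components $v_i$ have uniformly small operator norm, because the roots are bounded. By \eqref{sameexp}, $v_i=0$ whenever $x_i=0$. By \eqref{operators}, $e^{2v_i}-1$ has finite rank for the other indices, and hence so does $v_i$.

Call a geodesic segment $g\Exp(tv)$, $0\le t\le1$, \emph{short} if $\ad v$ has spectral radius less than $\pi/2$. By \eqref{sameexp}, two points are joined by at most one short segment. Choose a ball $B'\subseteq B$ so small that any two points of $\Exp B'$ are joined by a short segment in $\Exp B$. By the Campbell-Hausdorff formula, this segment stays in $\Exp(B\cap\ff)$ if its endpoints lie there.

The open sets $g\Exp B'$, for $g\in G_\infty$, cover $M_0$. By \eqref{chart}, three points of $M_\infty$ lying in one of these sets span a triangle with short sides which is null-homotopic in some $M_\ff$.

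Every loop in $M_0$ is homotopic to a polygon with short sides and vertices in the dense set $M_\infty$. This polygon lies in some $M_\ff$, which proves surjectivity. For injectivity, take a loop in $M_\ff$ which bounds a disc in $M_0$. Triangulate the disc finely, move its interior vertices slightly into $M_\infty$, and replace all edges by short segments. The finitely many triangles are null-homotopic in a common $M_{\ff'}$, and so is the loop.

It remains to compute the limit. By \eqref{sameexp} and \eqref{operators}, $M_\ff$ is a product indexed by the factors which $\ff$ meets. A factor of noncompact type contributes a contractible space. A finite dimensional factor of compact type contributes its adjoint space. Any other factor contributes the set $\{e^{2x}\}$, where $x$ runs over its block. This set is one of the following classical spaces.
\begin{itemize}
\item For linear factors which are not nuclear: $U(n)/O(n)$, $U(n)$ or $U(2n)/Sp(n)$, with fundamental group $\Z$.
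\item For nuclear factors: $SU(n)/SO(n)$, $SU(n)$ or $SU(2n)/Sp(n)$, which are simply-connected.
\item A real unoriented Grassmannian or $SO(n)$, with fundamental group $\Z/2\Z$.
\item A complex or quaternionic Grassmannian, $Sp(n)/U(n)$, $SO(2n)/U(n)$ or $Sp(n)$, which are simply-connected.
\end{itemize}
In each family, the standard inclusions induce isomorphisms of fundamental groups in large dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $Z=E\times N/K$. It is the quotient by $K$ of the normalizer of $K$ in $G$, and it acts freely on $G/K$ by right translations. By Lemmas~\ref{normalizer} and \ref{pi1}, it has the stated form.

Every class in $\pi_1(M_\ff)$ contains a geodesic loop. So every element of $N/K$ is represented by some $n=\exp x$ with $x\in\widehat\fq$. In particular, $\theta$ acts on $Z$ by inversion.

We claim that $\Ad n$ is an isometry of $\fp$. Let $\ff$ be a block containing $x$. Then $\Ad n$ preserves $\ff$ and normalizes $K_\ff$. It fixes pointwise both $E$ and a maximal abelian subspace of $\ff$ containing $x$. This subspace meets every $K_\ff$-orbit in $\ff$, so $\Ad n$ preserves the norm on $E\oplus\ff$. The claim follows by density.

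Let $\Gamma$ be a discrete subgroup of $Z$ and let $H$ be its preimage in $G$. Then $K$ is open in $H$ and $\theta(H)=H$. For $h\in H$, the element $h\theta(h)^{-1}$ is central in $G$ by Lemma~\ref{normalizer}. Hence the formula
\[\sigma_{gH}(g'H)=g\,\theta(g)^{-1}\theta(g')H\]
is well defined and makes $G/H=\widetilde M/\Gamma$ a symmetric space. The norm descends to it by the claim.

Conversely, let $M$ be a Finsler symmetric space with tangent triple $\fp$. Its universal cover is $\widetilde M$, by Proposition~\ref{integration}. For $x\in\fp$, the maps $\exp tx$ are products of two symmetries, so they descend to $M$. If $\gamma$ is a deck transformation, then $\exp(tx)\,\gamma\exp(-tx)$ is a continuous path of deck transformations, hence constant. Since $\exp\fp$ generates a dense subgroup of $G$, the map $\gamma$ commutes with $G$. It is therefore a right translation by an element of $Z$. The deck group is discrete in $Z$ because its orbits are discrete in $\widetilde M$.

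Finally, by homogeneity, an isomorphism between two quotients may be assumed to preserve base points. It then lifts to an automorphism of $\widetilde M$ which fixes $o$ and conjugates one deck group to the other. These automorphisms correspond to the isometric automorphisms of $\fp$, by Proposition~\ref{integration}. The converse is clear.
\end{proof}

\section{Sharpness of the hypotheses}\label{examples}

\begin{exem}
Let $\fp$ be the space of convergent sequences in the tangent triple of the hyperbolic plane, with the supremum norm and the termwise product. It is a Finsler triple isomorphic to $c_0$ as a Banach space, and $\fp=\fp'$. If $x$ and $y$ are constant sequences given by an orthonormal basis, then $R(x,y)$ is invertible. So $\fp'$ is not standard.

By Sobczyk's theorem, a separable Banach space $X$ containing $c_0$ is isomorphic to $\fp\oplus E$ for some Banach space $E$. Thus, for separable $X$, every Finsler symmetric space modelled on $X$ has a standard derived triple if and only if $X$ does not contain $c_0$.
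\end{exem}

\begin{exem}
Let $\fp$ be the space of all self-adjoint trace-class operators on an infinite dimensional Hilbert space. It does not contain $c_0$, its center is trivial, and $\fp'$ is the kernel of the trace. So the forms $\tau_i$ cannot be omitted from Theorem~\ref{splitting}.
\end{exem}

\begin{exem}
Let $\fp$ be a closed space of self-adjoint operators on an infinite dimensional complex Hilbert space, with the operator norm. Assume that it contains all the compact self-adjoint operators and that its elements commute modulo compact operators. Then $\fp$ is a Finsler triple with trivial center, and $\fp'$ is the space of compact self-adjoint operators. So the conditions of Theorem~\ref{main} hold, although $\fp$ contains $c_0$. Every essentially normal operator gives such a triple, through its real and imaginary parts. This is why Theorem~\ref{main} describes $\fp'$ rather than $\fp$.
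\end{exem}

\end{document}
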